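\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{subsection}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\go}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\kt}{\widetilde{\mathfrak k}}

\title[Conjugacy of gradings]{Conjugacy of gradings and the isomorphism problem for minimal graded Lie algebras}
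\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a finitely generated complex Lie algebra. We prove that any two $\Z$-gradings of $\g$ with finite dimensional components commute after one of them has been moved by an automorphism. Rubenthaler showed that the minimal graded Lie algebra of a transitive triplet $(\g_0,B_0,V)$, together with its grading and its invariant form, determines the triplet. We deduce that, for all triplets, the algebra and the form alone determine the triplet up to regrading by a torus of its automorphisms. For transitive triplets with $\g_0$ reductive and $V$ completely reducible, we give a complete invariant of the abstract Lie algebra. We also solve the isomorphism problem for the contragredient Lie algebras $\g(A)$, where $A$ is an arbitrary complex matrix.
\end{abstract}

\maketitle
{\small\tableofcontents}

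\section{Introduction}

We work over $\C$. A $\Z$-grading is called \emph{proper} if its components are finite dimensional. As in \cite{Kac1}, a \emph{graded Lie algebra} is a Lie algebra $\g=\oplus_{i\in\Z}\g_i$ with a proper grading whose local part $\g_{-1}\oplus\g_0\oplus\g_1$ generates $\g$.

A \emph{fundamental triplet} $\T=(\g_0,B_0,V)$ consists of a finite dimensional Lie algebra, a non-degenerate invariant symmetric form on it, and a finite dimensional module. Rubenthaler \cite{Rub} makes $V^*\oplus\g_0\oplus V$ into a local Lie algebra, and obtains a minimal graded Lie algebra $\g_{min}(\T)$ with an invariant form $B$. His Theorem 3.5.4 states that $\T\mapsto(\g_{min}(\T),B)$ is a bijection between isomorphism classes of transitive triplets and of transitive quadratic graded Lie algebras. Sasano found the construction independently, and his results show that transitivity can be dropped (see \cite{Sa1}).

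In this bijection the isomorphisms must preserve the grading. But one Lie algebra may come from several triplets: for instance $G_2$ occurs twice in \cite[Proposition 5.1.3]{Rub}. So one would like to know what the Lie algebra remembers of $\T$ when the grading is forgotten. For a semi-simple algebra the answer rests on the conjugacy of Cartan subalgebras. Our main result is a conjugacy theorem which needs no structural assumption (Theorem \ref{th-main}):

\begin{quote}\it
Any two proper gradings of a finitely generated Lie algebra commute after one of them has been moved by an automorphism. If an invariant symmetric form has degree $0$ for both gradings, the automorphism can be chosen to preserve it.
\end{quote}

The closest earlier result is the theorem of Peterson and Kac \cite{PK} that the maximal $\ad$-diagonalizable subalgebras of a symmetrizable Kac--Moody algebra are conjugate. A cohomological proof for affine algebras is given in \cite{CEGP}, affine superalgebras are treated in \cite{BS}, and for Borcherds algebras we refer to \cite[Chapter 2]{Ray}. On Kac--Moody algebras \cite{PK} says more than our theorem, since it also covers non-proper gradings; in our generality that stronger statement is false (Example \ref{ex-cusp}). For non-negatively graded associative algebras generated in degrees $0$ and $1$, uniqueness theorems for the grading are due to Bell and Zhang \cite{BZ} and to Dramburg \cite{Dr}. The algebras considered here are in general unbounded in both directions, and come with no Kac--Moody group or flag variety.

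\smallskip
The paper is organized as follows.

In section 2.1 we attach a torus to each proper grading. In sections 2.2 and 2.3 we show that a Lie algebra with two proper gradings has a filtration with four quotients, on each of which the two gradings define, up to sign, the same topology.

In section 3.1 we recall the Fock spaces of these quotients. The heart of the proof is section 3.2. An irreducible subquotient of a tensor power of a Fock space has an extremal weight for each grading, and we show that the first extremal degree is a linear function of the second extremal weight. This linear function is a new grading which commutes with the second one. In section 3.3 we prove that it is conjugate to the first one. Section 3.4 shows that neither finite generation nor the properness of both gradings can be dropped.

Section 4 contains the ungraded version of Rubenthaler's bijection, for all fundamental triplets (Theorem \ref{th-bijection}).

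Section 5 deals with the algebras $\g(A)$ of \cite{Kac2}. Their isomorphism problem is settled by \cite{PK} for symmetrizable Kac--Moody algebras; for an arbitrary complex matrix it was, as far as we know, open. In sections 5.1 and 5.2 we show that $\g(A)$ determines $A$ up to reordering, rescaling of the rows, and one further operation, which we call a twist (Theorem \ref{th-gA}). The twist cannot be omitted, but it is trivial when $a_{ij}=0\Leftrightarrow a_{ji}=0$. In section 5.3 we deduce that the abstract Lie algebras of transitive, completely reducible reductive triplets are classified by a Gram matrix (Theorem \ref{th-reductive}).

\section{Lie algebras with two gradings}

In sections 2 and 3, $\g$ is a finitely generated Lie algebra and $B$ is an invariant symmetric form on $\g$, possibly zero. Automorphisms of $\g$ are required to preserve $B$, derivations to be skew, and gradings to satisfy $B(\g_i,\g_j)=0$ for $i+j\ne0$. We identify a grading with its degree derivation.

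\subsection{Cartan tori}
The first lemma is well known.

\begin{lemma}\label{lem-gen}
Let $\go a$ be a $\Z$-graded Lie algebra generated by $\oplus_{|i|\le d}\go a_i$. Then $\go a_{>0}$ is generated by $\go a_1,\dots,\go a_d$, and $\go a_{<0}$ by $\go a_{-1},\dots,\go a_{-d}$.
\end{lemma}

\begin{proof}
Let $\go n_\pm$ be the subalgebra generated by $\go a_{\pm1},\dots,\go a_{\pm d}$. The space $\go n_++\oplus_{-d\le i\le0}\go a_i$ is stable under $\ad\go a_j$ for $1\le j\le d$, hence under $\ad\go n_+$. Therefore $[\go a_i,\go n_+]\subset\go n_-+\go a_0+\go n_+$ for $|i|\le d$, and similarly for $\go n_-$. So $\go n_-+\go a_0+\go n_+$ is an ideal containing the generators.
\end{proof}

Fix a proper grading of $\g$, and $d$ as in the lemma. A derivation is determined by its restriction to $\oplus_{|i|\le d}\g_i$, so $\Der(\g)$ inherits a proper grading. The group $H$ of graded automorphisms is a closed subgroup of $GL(\oplus_{|i|\le d}\g_i)$. It acts rationally on $\g$, and its Lie algebra is $\Der(\g)_0$. The grading is a central cocharacter of $H$, so it is a cocharacter of every maximal torus of $H$.

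\begin{definition}
A Cartan torus of $\g$ is a maximal torus of the group of graded automorphisms of some proper grading.
\end{definition}

\begin{lemma}\label{lem-regular}
Let $T$ be a Cartan torus with Lie algebra $\go t$, and let $\go c$ be its centralizer in $\Der(\g)$.

$1)$ The algebra $\go c$ is nilpotent and $\go c=\go t\oplus\go u$, where $\go u$ is an ideal which acts nilpotently on each weight space of $\g$.

$2)$ There is a cocharacter $D\in\go t$ which defines a proper grading and whose centralizer in $\Der(\g)$ is $\go c$. We call such a $D$ regular.
\end{lemma}

\begin{proof}
The algebra $\go c$ is the Lie algebra of a Cartan subgroup of $H$, which gives 1). Let $\delta$ be the original grading. Choose a cocharacter $\xi$ which vanishes on no non-zero weight of $\Der(\g)_0$. By Lemma \ref{lem-gen} there is a constant $C$ with $|\alpha(\xi)|\le C(1+|\alpha(\delta)|)$ for all weights $\alpha$ of $\g$. A weight of $\Der(\g)$ is the difference of a weight of $\g$ and the weight of a generator, so we may assume that the bound holds for it too. Then $D=N\delta+\xi$ is regular for any integer $N\ge2C+1$.
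\end{proof}

\subsection{The sign of a module}
Let $\go a$ be a finitely generated Lie algebra and let $D,D'\in\go a$. An $\go a$-module $M$ is \emph{proper} if $D$ and $D'$ define proper gradings $M=\oplus M_n=\oplus M'_n$. In this subsection we assume that the adjoint module is proper, and we consider only proper modules. Submodules are graded for both gradings.

For subspaces $X,Y$ of $M$, write $X\preceq Y$ if $\dim(X+Y)/Y<\infty$, and $X\sim Y$ if $X\preceq Y\preceq X$. Each $x\in\go a$ has finitely many homogeneous components, so $xM'_{\ge0}\preceq M'_{\ge0}$. In particular $DM'_{\ge0}\preceq M'_{\ge0}$. As $D$ is locally finite, the $D$-graded spaces
\[P=\C[D]M'_{\ge0},\qquad N=\C[D]M'_{\le0}\]
satisfy $P\sim M'_{\ge0}$ and, likewise, $N\sim M'_{\le0}$. The same holds with $D$ and $D'$ exchanged.

Define the four \emph{corners} $M^{++}=M_{\ge0}\cap M'_{\ge0}$, $M^{+-}=M_{\ge0}\cap M'_{\le0}$, and similarly $M^{-+}$, $M^{--}$. Then
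\[M_{\ge0}=P_{\ge0}+N_{\ge0}\sim M^{++}+M^{+-},\]
and there are analogous relations for $M_{\le0}$, $M'_{\ge0}$, $M'_{\le0}$. In particular the sum of the corners has finite codimension.

\begin{definition}
The module $M$ has sign $+$ if $M^{+-}$ and $M^{-+}$ are finite dimensional, or equivalently if $M_{\ge0}\sim M'_{\ge0}$. It has sign $-$ if it has sign $+$ for the pair $(D,-D')$.
\end{definition}

Each sign passes to submodules, quotients and finite sums, and from a submodule of finite codimension to the whole module. A module has both signs if and only if it is finite dimensional.

\begin{lemma}\label{lem-sign}
There are submodules $J^+,J^-$ of $M$, of signs $+$ and $-$, whose sum has finite codimension.
\end{lemma}

\begin{proof}
Since we may change the signs of $D$ and $D'$, it is enough to find a submodule $J$ of sign $+$ with $M^{++}\preceq J$. Let $d$ be as in Lemma \ref{lem-gen}. As $\go a_iP\preceq P$, there is an $n_0$ such that $\go a_iP_n\subset P$ for $|i|\le d$ and $n\ge n_0$. By Lemma \ref{lem-gen}, the space $Y=P_{\ge n_0}$ is stable under $\go a_{\ge0}$, and $P+M_{<n_0}$ is stable under $\go a_{<0}$. Hence
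\[Y\sim M^{++},\qquad U(\go a)Y=U(\go a_{<0})Y\subset P+M_{<n_0}.\]
Construct $Y'\sim M^{++}$ in the same way, with $D$ and $D'$ exchanged, and put $J=U(\go a)Y\cap U(\go a)Y'$. Then $J\supset Y\cap Y'\sim M^{++}$. Moreover $J_{\ge n_0}\subset P$, so $J_{\ge0}\preceq J'_{\ge0}$. By symmetry $J_{\ge0}\sim J'_{\ge0}$.
\end{proof}

\begin{definition}
The module $M$ has signature $(+,+)$ if every $M_{\ge n}$ contains some $M'_{\ge m}$, and conversely. It has signature $(\e,\e')$ if it has signature $(+,+)$ for the pair $(\e D,\e'D')$.
\end{definition}

\begin{lemma}\label{lem-signature}
A module $M$ of sign $\eta$ has a submodule $I$ of signature $(-,-\eta)$ such that $M/I$ has signature $(+,\eta)$.
\end{lemma}

\begin{proof}
We may assume that $\eta=+$. Put
\[I_1=\bigcap_n\C[D']M_{\ge n},\qquad I_2=\bigcap_n\C[D]M'_{\ge n},\qquad I=I_1+I_2.\]
If $x\in\go a'_m$, then $xp(D')=p(D'-m)x$ for every polynomial $p$, and $xM_{\ge n}\subset M_{\ge n-l}$ for some $l$ independent of $n$. So $I_1$ is a submodule, and so is $I_2$. Since $I\preceq M_{\ge0}\sim M'_{\ge0}$, both gradings of $I$ are bounded below. Thus $I$ has signature $(-,-)$.

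The spaces $\C[D']M_{\ge n}$, $n\ge0$, are $D'$-graded, bounded below and decreasing. They stabilize in each degree. Hence, given $m$, we have $M_{\ge n}\subset I_1+M'_{\ge m}$ for large $n$. With the symmetric statement, this shows that $M/I$ has signature $(+,+)$.
\end{proof}

\subsection{A filtration of $\g$}
Let $T,T'$ be two Cartan tori of $\g$, with regular cocharacters $D,D'$ and centralizers $\go c=\go t\oplus\go u$, $\go c'=\go t'\oplus\go u'$. Let $\go k$ be the subalgebra of $\Der(\g)$ generated by $\go t$ and $\go t'$. Both $\go k$ and $\g$ are proper $\go k$-modules, and
\[\go k_0=\go t\oplus(\go k\cap\go u),\qquad\go k'_0=\go t'\oplus(\go k\cap\go u').\]
Let $X$ be the character group of $T'$. We view its elements as linear forms on $\go c'$ which vanish on $\go u'$. Until the end of section 3.3, weights are taken with respect to $T'$.

\begin{prop}\label{prop-prep}
After replacing $(T',D')$ by a conjugate, we can find a $\go k$-submodule $\g^+\subset\g$ with the following properties.

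$1)$ The module $\g^+$ has sign $+$, and $\g/\g^+$ has sign $-$.

$2)$ If $\chi\in X$ is an integral combination of weights of $\g^+$, and also of weights of $\g/\g^+$, then $\chi|_{\go k'_0}$ extends to a character of the Lie algebra $\go k$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-sign} to the adjoint module of $\go a=\g\rtimes\go k$. We get ideals $J^\pm$, and $Z=J^+\cap J^-$ is finite dimensional. The centralizer $K$ of $Z$ in $J^-$ is an ideal of $\go a$, of finite codimension in $J^-$. So $\go f=\go a/(J^++K)$ is finite dimensional. Put $\g^+=\g\cap J^+$. Then 1) holds, and
\begin{equation}\label{eq-nil}
[J^+,\g]\subset\g^+,\qquad[K,[K,\g^+]]\subset[K,Z]=0.
\end{equation}

Let $\bar{\go k}$ be the image of $\go k$ in $\go f$. The image of $\go k_0$ is nilpotent, and it is the null space of the semi-simple operator $\ad D$ on $\bar{\go k}$. It is therefore a Cartan subalgebra, and so is the image of $\go k'_0$. As $\go t$ and $\go t'$ generate $\go k$, the images of $T$ and $T'$ generate the adjoint group of $\bar{\go k}$. Hence some $u$ in the group generated by $T$ and $T'$ carries the second Cartan subalgebra onto the first. It preserves $\go k$ and all ideals of $\go a$. Replace $(T',D')$ by its conjugate under $u$. Property 1) survives, because on a module with a sign both tori preserve the class of $M_{\ge0}$ for $\sim$.

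We keep $\go a$ and $\go f$; the new $\go k$ is contained in the old one. The images of $\go t$ and $\go t'$ are now $\ad$-diagonalizable and lie in one nilpotent subalgebra, so they commute. Thus the new $\go k$ has an abelian image in $\go f$, and this image lies in the fixed space $\go f^{T'}$.

Let $\chi$ be as in 2). For $z\in\go a^{T'}$ the derivation $\ad z|_\g$ lies in $\go c'$, and its only eigenvalue on $\g_\alpha$ is $\alpha(\ad z|_\g)$. By \eqref{eq-nil}, the linear form $z\mapsto\chi(\ad z|_\g)$ vanishes on $(J^+)^{T'}$ and on $K^{T'}$. It descends to $\go f^{T'}$, and its composite with $\go k\to\go f^{T'}$ is the required character.
\end{proof}

We fix this choice of $T'$. By Lemma \ref{lem-signature}, the $\go k$-module $\g$ has a filtration with four quotients $M^1,\dots,M^4$, one for each signature $(\e,\e')$. Those with $\e\e'=+$ come from $\g^+$, and the others from $\g/\g^+$.

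\section{The conjugacy theorem}

Let $G$ be the free product of the groups $T$ and $T'$. A function on $G$ is \emph{regular} if its pull-back under each product map $(T\times T')^s\to G$ is regular. These varieties are irreducible and their images increase to $G$. Therefore a finite product of non-zero regular functions is non-zero.

\subsection{Fock spaces}
We recall the semi-infinite wedge construction (see \cite{KP}). Let $M$ be one of the $M^j$. We suppose that its signature is $(+,+)$; otherwise one uses $(\e D,\e'D')$.

A \emph{lattice} is a subspace of $M$ which contains some $M_{\ge n}$ with finite codimension. The $M'_{\ge n}$ are lattices, and $G$ permutes the lattices. Let $M^\circ$ be the space of linear forms which vanish on some lattice. The Clifford algebra $\Cl$ is generated by $M\oplus M^\circ$, with the relations $m^2=\xi^2=0$ and $m\xi+\xi m=\xi(m)$. It is graded by the \emph{charge}, which is $1$ on $M$ and $-1$ on $M^\circ$.

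For a lattice $\Lambda$, the module $\Cl/\Cl(\Lambda+\Lambda^\perp)$ is the exterior algebra of an isotropic complement of $\Lambda+\Lambda^\perp$, and $\Lambda+\Lambda^\perp$ acts on it by contractions. So it is irreducible, and the vectors killed by $\Lambda+\Lambda^\perp$ form a line $\C v_\Lambda$. If $m\notin\Lambda$, then $mv_\Lambda$ is a non-zero vector of the same kind for $\Lambda+\C m$. Hence all these modules are isomorphic to
\[F=\Cl/\Cl(M_{\ge0}+M_{\ge0}^\perp)=\bigoplus_{c\in\Z}F^c,\]
where $c$ is the charge. We regard every $v_\Lambda$ as a vector of $F$. Its charge is $\dim\Lambda/M_{\ge n}-\dim M_{\ge0}/M_{\ge n}$ for large $n$.

Let $T$ act on $F$, compatibly with its action on $\Cl$, so as to fix $v_{M_{\ge0}}$. Let $T'$ act so as to fix $v_{M'_{\ge0}}$. Then $G$ acts on each $F^c$, and $uv_\Lambda\in\C v_{u\Lambda}$. As a $T$-module,
\[F\simeq\textstyle\bigwedge\big(M_{<0}\oplus\bigoplus_{n\ge0}M_n^*\big),\]
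and similarly for $T'$. So $D$ and $D'$ define proper gradings of $F$ which are bounded above.

A \emph{lift} of $x\in\go k$ is an operator $\hat x$ on $F$ such that $[\hat x,m]=xm$ and $[\hat x,\xi]=-\xi\circ x$. Two lifts differ by a scalar. To see that lifts exist, write $x=x_0+x_1$ on $M$, where $x_1$ is the block of $x$ from $M_{\ge0}$ to $M_{<0}$. The derivation of $\Cl$ defined by $x_0$ passes to $F$, and $x_1$ belongs to $M\otimes M^\circ\subset\Cl$. The sum of these two operators is a lift, and it preserves the charge.

Let $F_1,\dots,F_4$ be the Fock spaces of $M^1,\dots,M^4$. The tuples $(x,\hat x_1,\dots,\hat x_4)$, where $\hat x_j$ lifts $x\in\go k$ to $F_j$, form a central extension $\kt$ of $\go k$ by $\C^4$. The actions of the tori embed $\go t$ and $\go t'$ in $\kt$, and $\kt$ is generated by them and $\C^4$. The operator $\ad D'$ gives a decomposition
\[\kt=\go k'_{<0}\oplus\kt'_0\oplus\go k'_{>0},\qquad\kt'_0=\go k'_0\times\C^4,\]
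where $\go k'_0$ is embedded by the lifts which kill $v_{M'_{\ge0}}$. With these lifts $\go k\cap\go u'$ acts locally nilpotently. There is a similar decomposition for $D$.

\subsection{Comparison of extremal weights}
A \emph{Fock module of index $j$} is a $G$-subquotient of some $F_j^{\otimes m}$, $m\ge1$. Its $G$-submodules are the same as its $\kt$-submodules. Its signature is defined to be that of $M^j$. Put $\widetilde X=X\oplus\Z^4$, viewed as a group of characters of $\kt'_0$. The \emph{weights} of a Fock module will be taken in $\widetilde X$, so that they also record the action of $\C^4$.

Let $L$ be an irreducible Fock module of signature $(\e,\e')$. By the Poincar\'e--Birkhoff--Witt theorem, the top eigenspace of $\e'D'$ is an irreducible finite dimensional module over the nilpotent algebra $\kt'_0$. It is therefore a line $\C v'_L$, on which $\kt'_0$ acts by a weight $\mu(L)\in\widetilde X$. In the same way the top eigenspace of $\e D$ is a line. Let $d(L)\in\Z$ be the eigenvalue of $D$ on that line.

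\begin{prop}\label{prop-phi}
There is a homomorphism $\varphi:\widetilde X\to\Q$ such that $\varphi(\mu(L))=d(L)$ for every irreducible Fock module $L$.
\end{prop}

\begin{proof}
We first prove the following assertion. Let $L_i$ be finitely many irreducible Fock modules, whose signatures $(\e_i,\e'_i)$ all have the same product $\eta=\e_i\e'_i$. Let $n_i\in\Z$, and let $\chi$ be a character of $\go k$, pulled back to $\kt$. Then
\begin{equation}\label{eq-rel}
\sum n_i\mu(L_i)=\chi|_{\kt'_0}\quad\Longrightarrow\quad\sum n_id(L_i)=\chi(D).
\end{equation}

For $u\in G$, let $p_i(u)$ be the coefficient of $v'_{L_i}$ in $u^{\e'_i}v'_{L_i}$, with respect to the $D'$-grading. Let $x_1,\dots,x_s\in\go t\cup\go t'$, and put $u(z)=\exp(zx_1)\cdots\exp(zx_s)$. By the Campbell--Hausdorff formula and successive approximation, we can write in $U(\kt)[[z]]$
\[u(z)=\exp(y_-)\exp(y_0)\exp(y_+),\]
where $y_-,y_0,y_+$ are series without constant term and with coefficients in $\go k'_{<0},\kt'_0,\go k'_{>0}$. For either value of $\e'_i$, the Taylor series of the entire function $p_i(u(z))$ is $\exp(\e'_i\mu(L_i)(y_0))$. Also $\chi(y_\pm)=0$, so $\chi(y_0)=z\sum_a\chi(x_a)$. The hypothesis of \eqref{eq-rel} therefore gives the identity of meromorphic functions
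\begin{equation}\label{eq-prod}
\prod_ip_i(u(z))^{\e'_in_i}=\exp\Big(z\sum_a\chi(x_a)\Big).
\end{equation}

Now consider $p_i(u_1t^Du_2)$, where $u_1,u_2\in G$ and $t\in\C^*$. This is a Laurent polynomial in $t$. Its exponents are at most $\e'_id(L_i)$ if $\eta=+$, and at least $\e'_id(L_i)$ if $\eta=-$. The eigenvalue $d(L_i)$ is simple, so the coefficient of $t^{\e'_id(L_i)}$ is the product of a matrix coefficient of $u_1^{\e'_i}$ and one of $u_2^{\e'_i}$. These are non-zero regular functions, because $L_i$ is irreducible. Choose $u_1,u_2$ at which none of them vanishes. Then the rational function $\prod_ip_i(u_1t^Du_2)^{\e'_in_i}$ has leading exponent $\sum n_id(L_i)$, at $\infty$ if $\eta=+$ and at $0$ if $\eta=-$. By \eqref{eq-prod} it is a constant multiple of $t^{\chi(D)}$. This proves \eqref{eq-rel}.

Suppose now that $\sum n_i\mu(L_i)=0$, with arbitrary signatures. Let $\chi$ be the sum of the terms with $\e_i\e'_i=+$; the other terms have sum $-\chi$. The two groups of terms involve different coordinates of $\Z^4$, so $\chi\in X$. The $T'$-weights of $F_j$ are integral combinations of weights of $M^j$. Hence $\chi$ extends to a character of $\go k$, by Proposition \ref{prop-prep}. Applying \eqref{eq-rel} to both groups, we get $\sum n_id(L_i)=\chi(D)-\chi(D)=0$. So $\mu(L)\mapsto d(L)$ defines a homomorphism on the subgroup generated by the $\mu(L)$. It extends to $\widetilde X$ because $\Q$ is divisible.
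\end{proof}

\begin{prop}\label{prop-dominant}
If $\nu$ is a weight of an irreducible Fock module $L$ of signature $(\e,\e')$, then $\e\varphi(\nu)\le\e d(L)$.
\end{prop}

\begin{proof}
Fix the index $j$. Replacing $(D,D',\varphi)$ by $(\e D,\e'D',\e\varphi)$, we may assume that the signature is $(+,+)$. Call $\beta\in X$ \emph{bad} if $\varphi(\beta)<0$ and $\mu(L)-\beta$ is a weight of some irreducible $L$ of index $j$. In that case $\beta(D')$ is a positive integer. Suppose that there is a bad $\beta$, and choose it with $\beta(D')$ minimal.

Since $L=U(\go k'_{<0})v'_L$, the dimension of $L_{\mu(L)-\beta}$ is bounded independently of $L$. Choose $L$ of index $j$ for which this dimension $N>0$ is maximal, and put $\mu=\mu(L)$. In $L\otimes L$ the weight $2\mu$ has multiplicity $1$, and $2\mu-\beta$ has finite multiplicity at least $2N$.

Every weight vector has a non-zero image in an irreducible quotient of the submodule it generates. By induction on the sum of the two multiplicities, $L\otimes L$ has a finite filtration in which each quotient is irreducible or has neither of the weights $2\mu$, $2\mu-\beta$ (compare \cite[Lemma 9.6]{Kac2}). Exactly one quotient $L_0$ has the weight $2\mu$, and $\mu(L_0)=2\mu$.

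Let $L_1$ be another irreducible quotient, and write $\mu(L_1)=2\mu-\gamma$. Then $\gamma(D')>0$, and $\varphi(\gamma)=2d(L)-d(L_1)\ge0$ by Proposition \ref{prop-phi}. If $2\mu-\beta$ were a weight of $L_1$, then $\beta-\gamma$ would be bad, against the choice of $\beta$. Therefore $\mu(L_0)-\beta$ has multiplicity at least $2N$ in $L_0$. This contradicts the choice of $L$.
\end{proof}

\subsection{Opposite filtrations}
The restriction of $\varphi$ to $X$ defines a third grading, a priori by $\Q$, which commutes with $T'$. We denote its components by $\g''_r$ and $M''_r$.

\begin{prop}\label{prop-opposite}
The third grading has integral degrees. For each $r\in\Z$ there is a non-zero regular function $f_r$ on $G$ such that
\[f_r(u)\ne0\quad\Longrightarrow\quad\g=u\g''_{\ge r}\oplus\g_{<r}=u\g''_{<r}\oplus\g_{\ge r}.\]
\end{prop}

\begin{proof}
The filtration of $\g$ is stable under $G$ and compatible with the three gradings. So it is enough to prove the statement for each $M=M^j$. The statement for all $r$ is unchanged if $D$ and $\varphi$ are both negated, and so we may assume that the signature is $(+,+)$.

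Let $d_c$ be the largest eigenvalue of $D$ on $F^c$. Each weight $\nu$ of $F^c$ occurs in an irreducible subquotient, so Proposition \ref{prop-dominant} gives
\begin{equation}\label{eq-bound}
\varphi(\nu)\le d_c.
\end{equation}
Put $v=v_{M_{\ge r}}$, and let $c$ now be its charge. The space $F$ is obtained from $v$ by exterior multiplication by the $M_n$, $n<r$, and the $M_n^*$, $n\ge r$. Each factor lowers $D-(r-\frac12)\cdot\text{charge}$ by at least $\frac12$. Hence $v$ spans the top eigenspace of $D$ in $F^c$, and
\begin{equation}\label{eq-steps}
d_{c+1}\le d_c+r-1,\qquad d_{c-1}\le d_c-r.
\end{equation}
Let $E$ be the submodule generated by $v$. It has a unique maximal submodule $E_1$, and $d(E/E_1)=d_c$. So $\mu(E/E_1)$ is a weight of $F^c$ on which $\varphi$ takes the value $d_c$.

Choose a basis $(m_i)$ of $M$ consisting of weight vectors, with weights $\alpha_i$ and dual forms $m_i^*\in M^\circ$. The vectors $v_\Lambda$, where $\Lambda$ runs over the lattices spanned by subsets of this basis, form a basis of weight vectors of $F$. Take one of charge $c$ on whose weight $\varphi$ equals $d_c$. If $m_i\notin\Lambda$, then $m_iv_\Lambda\ne0$, and \eqref{eq-bound} and \eqref{eq-steps} give $\varphi(\alpha_i)\le r-1$. If $m_i\in\Lambda$, then $m_i^*v_\Lambda\ne0$, and they give $\varphi(\alpha_i)\ge r$. As $r$ is arbitrary, the $\varphi(\alpha_i)$ are integers. Moreover $\Lambda=M''_{\ge r}$.

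Thus $v''=v_{M''_{\ge r}}$ spans the top eigenspace of $\varphi$ in $F^c$. Its weight must be $\mu(E/E_1)$, and this weight has multiplicity one. So $v''\in E\setminus E_1$, and $v''$ generates $E$. Consequently each of $v,v''$ lies in the span of the $G$-orbit of the other. Let $f(u)$ be the coefficient of $v$ in $uv''$, for the $D$-grading, multiplied by the coefficient of $v''$ in $u^{-1}v$, for the $\varphi$-grading. This is a non-zero regular function.

Suppose that $f(u)\ne0$. Let $m\in M_{<r}$ be non-zero, with top component $m_0$. The top component of $m\cdot uv''$ is a non-zero multiple of $m_0v\ne0$, so $m\notin uM''_{\ge r}$. Hence the projection $uM''_{\ge r}\to M_{\ge r}$ along $M_{<r}$ is injective. It is the identity on a common sublattice, and the two lattices have the same charge, so it is bijective. This proves that $M=uM''_{\ge r}\oplus M_{<r}$. The same argument with the $\varphi$-grading gives $M=u^{-1}M_{\ge r}\oplus M''_{<r}$.
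\end{proof}

\begin{theorem}\label{th-main}
Let $\g$ be a finitely generated Lie algebra, and let $B$ be an invariant symmetric form on $\g$, possibly zero.

$1)$ Any two Cartan tori of $\g$ are conjugate under $\Aut(\g,B)$.

$2)$ Let $T$ be a Cartan torus. Every proper grading of $\g$ for which $B$ has degree $0$ is conjugate under $\Aut(\g,B)$ to the grading defined by a cocharacter of $T$. In particular any two such gradings commute after conjugation.
\end{theorem}

\begin{proof}
Assertion 2) follows from 1). To prove 1) we keep the preceding notation. Fix $N$, and choose $u\in G$ with $f_r(u)\ne0$ for $|r|\le N+1$. Put
\[E_r=u\g''_{\ge r}\cap\g_{\le r}.\]
For $|r|\le N$, Proposition \ref{prop-opposite} gives $\g_{\le r}=E_r\oplus\g_{<r}$ and $u\g''_{\ge r}=E_r\oplus u\g''_{>r}$. So the projections $E_r\to\g_r$ and $u^{-1}E_r\to\g''_r$ are bijective, and they define a bijection $\theta_r:\g_r\to\g''_r$. We have $[E_r,E_s]\subset E_{r+s}$, and both projections respect the bracket and the pairing of $E_r$ with $E_{-r}$. Therefore the set $\Theta_N$ of families of linear bijections $(\theta_r:\g_r\to\g''_r)_{|r|\le N}$ which preserve $B$, and preserve the bracket whenever $|r|,|s|,|r+s|\le N$, is non-empty.

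The set $\Theta_N$ is a principal homogeneous space under the linear algebraic group $H_N$ of the analogous families $\g_r\to\g_r$. For $N'\ge N$, the image of $\Theta_{N'}$ in $\Theta_N$ is an orbit of the image of $H_{N'}$ in $H_N$. These closed subgroups decrease with $N'$, so they stabilize. The stable images of the $\Theta_{N'}$ then form a surjective inverse system, and $\varprojlim\Theta_N\ne\emptyset$. We obtain $\theta\in\Aut(\g,B)$ with $\theta(\g_r)=\g''_r$ for all $r$.

The torus $\theta^{-1}T'\theta$ commutes with $D$. Its Lie algebra consists of diagonalizable elements of $\go c=\go t\oplus\go u$, so $\theta^{-1}T'\theta\subset T$. By symmetry $\dim T\le\dim T'$, and the inclusion is an equality.
\end{proof}

\subsection{The hypotheses are necessary}
In both examples $B=0$.

\begin{example}[only one grading is proper]\label{ex-cusp}
Let $R=\C[t^2,t^3]$. The Lie algebra $\go{sl}_2(R)$ is finitely generated, and the degree in $t$ is a proper grading. The Picard group of $R$ is $(\C,+)$; let $P$ be a non-trivial invertible module. As $\dim R=1$, we have $P\oplus P^{-1}\simeq R^2$. This gives a second grading $\go{sl}_2(R)\simeq P^{-2}\oplus R\oplus P^2$. The centroid of $\go{sl}_2(R)$ is $R$, so every automorphism is semi-linear, and it sends $P^2$ onto a non-free projective submodule. Such a submodule is never graded for the degree in $t$, since graded projective $R$-modules of finite type are free. So the two gradings cannot be made to commute.
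\end{example}

\begin{example}[$\g$ is not finitely generated]
Let $M$ be a space of countably infinite dimension with a non-degenerate symmetric form; it is unique up to isometry. Put $\go n=(M\otimes\C^2)\oplus\C z$, with $z$ central and $[m\otimes a,m'\otimes b]=(m,m')\det(a,b)z$, and let $\g=\go{sl}_2\ltimes\go n$. Give $\go{sl}_2$ and $z$ the degree $0$, and grade $M$ so that $M_n$ and $M_{-n}$ are dual lines for $n\ne0$. We can do this with $\dim M_0=0$ and with $\dim M_0=1$. Suppose that the two proper gradings of $\g$ commute after conjugation. Then $M=\Hom_{\g/\go n}(\C^2,\go n/\C z)$ has a $\Z^2$-grading for which the form has degree $(0,0)$. Both values of $\dim M_0$ are congruent to $\dim M_{(0,0)}$ modulo $2$, which is absurd.
\end{example}

\section{Fundamental triplets and ungraded Lie algebras}

\subsection{Regradings}
Let $\T=(\g_0,B_0,V)$ be a fundamental triplet. In the local Lie algebra $\Gamma(\T)=V^*\oplus\g_0\oplus V$, the bracket of $x\in V$ and $y\in V^*$ is defined by $B_0([x,y],a)=y(a.x)$ for $a\in\g_0$ \cite[Theorem 3.1.2]{Rub}. For a local Lie algebra $\Gamma$, the algebra $\g_{min}(\Gamma)$ is the graded Lie algebra with local part $\Gamma$ in which no non-zero graded ideal meets $\Gamma$ trivially \cite[Proposition 4]{Kac1}. The form $B_0$ and the pairing of $V$ with $V^*$ extend uniquely to an invariant symmetric form $B$ of degree $0$ on $\g_{min}(\T)=\g_{min}(\Gamma(\T))$ \cite[Proposition 7]{Kac1}. A graded Lie algebra with a non-degenerate form of this kind is called \emph{quadratic}.

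The next statement is \cite[Theorem 3.5.4]{Rub} in the transitive case. In general it is essentially contained in \cite[\S1.2]{Sa1}.

\begin{prop}\label{prop-graded}
The quadratic graded Lie algebras are, up to isomorphism, the pairs $(\g_{min}(\T),B)$. Their graded isometric isomorphisms correspond bijectively to the isomorphisms of triplets.
\end{prop}

\begin{proof}
The radical of $B$ is a graded ideal meeting $\Gamma(\T)$ trivially, so it is zero. Conversely, let $J$ be a graded ideal of a quadratic graded Lie algebra which meets the local part trivially. Then $J^\perp$ is an ideal containing the local part, so $J=0$. Thus the algebra is minimal, and its local part is $\Gamma(\g_0,B|_{\g_0},\g_1)$ by \cite[Proposition 3.3.2]{Rub}. An isomorphism of triplets, together with its contragredient on $V^*$, is an isometric isomorphism of the local parts \cite[Theorem 3.2.5]{Rub}, and every such isomorphism arises in this way. It extends uniquely to the minimal algebras, and preserves the forms by their uniqueness.
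\end{proof}

In particular a maximal torus $T$ of the finite dimensional group $\Aut(\T)$ is a Cartan torus of $(\g_{min}(\T),B)$. We fix one for each triplet.

\begin{definition}
A cocharacter $\lambda$ of $T$ is admissible if the grading $\oplus\g_i^\lambda$ which it defines makes $\g_{min}(\T)$ a graded Lie algebra. The triplet $\T^\lambda=(\g_0^\lambda,B|_{\g_0^\lambda},\g_1^\lambda)$ is then called a regrading of $\T$.
\end{definition}

\subsection{The ungraded bijection}

\begin{theorem}\label{th-bijection}
$1)$ Let $\T_1,\T_2$ be arbitrary fundamental triplets. There is an isometric isomorphism of Lie algebras $\g_{min}(\T_1)\simeq\g_{min}(\T_2)$, not assumed graded, if and only if $\T_2$ is isomorphic to a regrading of $\T_1$.

Hence regrading is an equivalence relation on isomorphism classes of triplets, and $\T\mapsto(\g_{min}(\T),B)$ is a bijection from its classes onto the isomorphism classes of the pairs $(\g,B)$ which admit a structure of quadratic graded Lie algebra.

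$2)$ Let $\Gamma_1,\Gamma_2$ be arbitrary local Lie algebras, and let $T$ be a maximal torus of $\Aut(\Gamma_1)$. The Lie algebras $\g_{min}(\Gamma_1)$ and $\g_{min}(\Gamma_2)$ are isomorphic if and only if some cocharacter of $T$ makes $\g_{min}(\Gamma_1)$ a minimal graded Lie algebra with local part isomorphic to $\Gamma_2$.
\end{theorem}

\begin{proof}
The algebras are finitely generated. Suppose that there is an isometric isomorphism. By Theorem \ref{th-main} we can choose it so that it carries the grading of $\g_{min}(\T_2)$ to the grading defined by a cocharacter $\lambda$ of the torus fixed in $\Aut(\T_1)$. Then $\lambda$ is admissible and $\T_2\simeq\T_1^\lambda$. Conversely $(\g_{min}(\T^\lambda),B)\simeq(\g_{min}(\T),B)$ by Proposition \ref{prop-graded}, which also gives the surjectivity. Assertion 2) is proved in the same way, using Theorem \ref{th-main} with $B=0$.
\end{proof}

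We do not list the admissible cocharacters of a general triplet. In the reductive case the next section makes the classification explicit.

\section{Contragredient Lie algebras and reductive triplets}

\subsection{Bases and twists}
Let $A=(a_{ij})_{i,j\in I}$ be a finite complex matrix. Let $\h$ be a finite dimensional space with linearly independent elements $h_i\in\h$ and $\alpha_i\in\h^*$ such that $\alpha_j(h_i)=a_{ij}$. The \emph{contragredient algebra} $\g$ is generated by the abelian subalgebra $\h$ and by elements $e_i,f_i$ of weights $\alpha_i,-\alpha_i$, with $[e_i,f_j]=\delta_{ij}h_i$, and it has no non-zero ideal meeting $\h$ trivially. When $\dim\h$ is minimal, this is $\g(A)$.

We use the following facts from \cite[Chapter 1]{Kac2}. The set of roots is $\Delta=\Delta_+\cup\Delta_-$, with $\Delta_-=-\Delta_+$. The Chevalley involution $\omega$ exchanges $\g_\alpha$ and $\g_{-\alpha}$. A non-zero positive root vector is not killed by all the $f_i$, and so the ideal it generates contains some $e_i$ with $i$ in the support of the root.

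A \emph{base} is the set of simple roots of any such presentation of $(\g,\h)$; thus $\Pi=\{\alpha_i\}$ is a base. A base determines its matrix up to \emph{equivalence}, that is, up to reordering the indices and multiplying the rows by non-zero scalars. We normalize so that $a_{ii}\in\{0,2\}$.

An index $i$ is \emph{real} if $a_{ii}=2$ and, for each $j\ne i$, either $a_{ij}$ is a negative integer or $a_{ij}=a_{ji}=0$. For $x_m=(\ad e_i)^me_j$, with $j\ne i$ and $m\ge1$, one has
\[[f_i,x_m]=-m\big(a_{ij}+\tfrac{m-1}2a_{ii}\big)x_{m-1},\qquad[f_j,x_m]=\delta_{m,1}a_{ji}e_i.\]
So $\ad e_i$ is nilpotent on all the $e_j$ if and only if $i$ is real or the row $i$ is zero. For real $i$, the reflection $s_i$ is induced by an automorphism of $\g$ and permutes $\Delta_+\setminus\{\alpha_i\}$, as in \cite[Chapter 3]{Kac2}. Let $W$ be the group generated by these reflections. An element of $W$ sends $\Pi$ to a base with the same matrix, and changes the sign of only finitely many roots. It does not change the coefficient of $\alpha_j$ in a root if $j$ is not real.

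Draw an arrow $i\to j$ if $i\ne j$ and $a_{ij}\ne0$. We say that $i$ \emph{leads to} $j$ if there is a directed path, possibly empty, from $i$ to $j$. A \emph{component} is a strongly connected component, and a \emph{source} is a component which no arrow enters from outside. For a component $C$, let $\widehat C$ be the set of indices leading to $C$. For $E\subset I$, let $\h_E$ be the span of the $h_i$, $i\in E$.

Suppose that no arrow leaves $E$, and put
\[\go r_E=\h_E\oplus\bigoplus_{\supp\alpha\cap E\ne\emptyset}\g_\alpha.\]
This is an ideal, because $[f_i,[e_{j_1},\dots[e_{j_m},e_i]\dots]]=0$ for $i\in E$, $j_1,\dots,j_m\notin E$ and $m\ge1$. By the facts recalled above, $\g/\go r_E$ is contragredient with index set $I\setminus E$. Hence $\go r_E$ is the largest ideal which meets $\h$ in $\h_E$. We put $\g^C=\g/\go r_{I\setminus\widehat C}$, and we denote its base and its group by $\Pi^C$ and $W^C$. The ideals $\go r_{I\setminus\widehat C}$ have zero intersection, so every root of $\g$ is a root of some $\g^C$.

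\begin{lemma}\label{lem-components}
Let $\Pi'=\{\alpha'_i\}$ be a second base. It can be indexed by $I$ so that the relation ``leads to'' and the spaces $\h_C$ are the same for both bases, and so that $\supp\alpha'_i\subset\widehat C$ for $i\in C$. In particular $\Pi'$ induces a base $\Pi'^C$ of $\g^C$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root. The space $[\g_\alpha,\g_{-\alpha}]$ lies in $\h_{\supp\alpha}$. For each $j\in\supp\alpha$ it also lies in $\go r_E$, where $E$ is the set of indices to which $j$ leads. So, if it is non-zero, it lies in $\h_C$ for a component $C$ with $\supp\alpha\subset\widehat C$. In particular each $h'_i$ lies in some $\h_{C(i)}$. If $a'_{ij}\ne0$, then $h'_j$ is in the ideal generated by $h'_i$, so $C(i)$ leads to $C(j)$. Thus $C(i)$ is constant on the components of $\Pi'$. By symmetry the two families of spaces $\h_C$ coincide, together with their order. The ideals $\go r_E$ then coincide too.
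\end{proof}

The next lemma adapts the argument of \cite[Proposition 5.9]{Kac2}.

\begin{lemma}\label{lem-weyl}
Suppose that $\Delta_+\cap\Delta'_-$ is finite, and that $\alpha_c\in\Delta'_+$ whenever the row $c$ of $A$ is zero. Then $\Pi'=w\Pi$ for some $w\in W$.
\end{lemma}

\begin{proof}
If the row $c$ is zero, then $\alpha'_c$ is the only element of $\Pi'$ which involves $\alpha_c$, by Lemma \ref{lem-components}. So all roots in which $\alpha_c$ has a positive coefficient lie in $\Delta'_+$, and the hypotheses also hold for each $w\Pi$. We may therefore assume that $|w\Delta_+\cap\Delta'_-|$ is minimal for $w=1$. Suppose that $\alpha_i\in\Delta'_-$. For $j\ne i$ and large $m$, the element $\alpha_j+m\alpha_i$ has negative height for $\Pi'$, so it is a root for only finitely many $m$. As the row $i$ is not zero, $i$ is real, and $s_i$ contradicts the minimality. Hence $\Delta_+=\Delta'_+$ and $\Pi=\Pi'$.
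\end{proof}

Let $K$ be the union of the sources whose submatrix is a Cartan matrix of finite type. Let $\sigma$ be the permutation of $I$ which is the opposition involution $-w_0$ on each of these sources, and the identity elsewhere. The following operation resembles the twisting of Coxeter diagrams in \cite{BMMN}.

\begin{definition}\label{def-twist}
Let $I=I^+\sqcup I^-$ be a partition into two unions of components, possibly empty. Suppose that, for every arrow $k\to j$ from one part to the other, $k\in K$ and $a_{kj}$ is a negative integer. The corresponding twist $A^\tau$ has the entries $a_{\sigma(i)j}$ if $i,j$ lie in different parts, and $a_{ij}$ otherwise.
\end{definition}

\begin{lemma}\label{lem-twist}
Let $w_\pm$ be the longest element of the Weyl group of $K^\pm=K\cap I^\pm$, acting on $\h$ and $\h^*$. Put $\alpha_i^\tau=w_-\alpha_i$ for $i\in I^+$, and $\alpha_i^\tau=-w_+\alpha_i$ for $i\in I^-$. Then $\Pi^\tau=\{\alpha_i^\tau\}$ is a base with matrix $A^\tau$.
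\end{lemma}

\begin{proof}
No arrow leaves $E^\pm=I^\pm\setminus K$. The ideal $\go r_{E^+}\cap\go r_{E^-}$ meets $\h$ trivially, so no root has a support meeting both $E^+$ and $E^-$. Thus each root space of $\g$ maps isomorphically onto a root space of $\g/\go r_{E^-}$ or of $\g/\go r_{E^+}$.

In $\g/\go r_{E^-}$ the indices of $K^-$ are real. So the $\alpha_i^\tau$, $i\notin E^-$, form a base of this quotient, namely the image of the given base under $w_-$. Likewise the $\alpha_i^\tau$, $i\notin E^+$, form the image under $-w_+$ of the base of $\g/\go r_{E^+}$. It follows that $\Pi^\tau$ is a basis of the root lattice, that no difference of two of its elements is a root, and that its root vectors and their opposites generate $\g$ together with $\h$. The coroots can be taken to be $w_-h_i=h_i$ for $i\in I^+$ and $-w_+h_i=-h_i$ for $i\in I^-$. So $\Pi^\tau$ is a base. For $i\in I^\pm$ we have $w_\pm h_i=-h_{\sigma(i)}$ if $i\in K$, and $w_\pm h_i=h_i$ otherwise. This gives the matrix $A^\tau$.
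\end{proof}

\subsection{When is $\g(A)\simeq\g(A')$?}

\begin{prop}\label{prop-bases}
Every base $\Pi'$ is conjugate to some $\Pi^\tau$ under the group $W$ attached to $\Pi^\tau$.
\end{prop}

\begin{proof}
Choose $D,D'\in\h$ with $\alpha_i(D)=\alpha'_i(D')=1$. We apply section 2.2 to the adjoint modules of the $\g^C$. Such a module has sign $\e$ if and only if finitely many of its roots lie in $\Delta_+\cap\e\Delta'_-$.

\smallskip
\emph{Step 1. For each component $C$ there are a sign $\e_C$ and an element $w_C\in W^C$ such that $\Pi'^C=\e_Cw_C\Pi^C$.}

We work in $\g^C$. Let $S$ be the ideal generated by the $e_c,f_c$, $c\in C$. A non-central $\omega$-stable ideal contains $e_j,f_j,h_j$ for some $j$; following the arrows, we see that it contains $S$. If $S$ is finite dimensional, its centralizer is an $\omega$-stable ideal of finite codimension which does not contain $S$. This centralizer is then central, and $\g^C$ is finite dimensional.

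In Lemma \ref{lem-sign} we may take $J^\pm$ to be $\omega$-stable, since $\omega$ preserves the sign of an ideal. If both were infinite dimensional, $S$ would lie in the finite dimensional space $J^+\cap J^-$, against the previous paragraph. So one of them has finite codimension, and $\g^C$ has a sign $\e$.

If the matrix of $\g^C$ has no zero row, we apply Lemma \ref{lem-weyl} to $\Pi^C$ and $\e\Pi'^C$. Otherwise $C=\{c\}$ and $c$ is the only zero row. In this case define $\e$ by $\alpha_c\in\e\Delta'_+$. All positive roots involving $\alpha_c$ lie in $\e\Delta'_+$. So if $\g^C$ has sign $-\e$, then $S$, and hence $\g^C$, is finite dimensional. In every case $\g^C$ has sign $\e$, and Lemma \ref{lem-weyl} applies again.

\smallskip
\emph{Step 2. The partition.}

If $C\not\subset K$, the sign $\e_C$ is unique. Indeed, if $-\Pi^C\in W^C\Pi^C$, then all indices of $\g^C$ are real and $\g^C$ has finitely many roots; so $\widehat C=C$ and $C\subset K$.

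Suppose that $C_1\not\subset K$ leads to $C$. The generators of $W^C$ with index outside $\widehat C_1$ act trivially on the span of $\Pi^{C_1}$, and the others belong to $W^{C_1}$. Intersecting the equality of Step 1 with this span, we get $\e_{C_1}=\e_C$.

We place each $C\not\subset K$ in $I^{\e_C}$. We place a component $C_0\subset K$ in $I^\eta$, where $\eta$ is such that its highest root $\vartheta$ lies in $\eta\Delta'_+$. An arrow $k\to j$ between the two parts must then go from some $C_0\subset K\cap I^\eta$ to some $C\not\subset K$ with $\e_C=-\eta$. By Step 1 the root $w_C^{-1}\vartheta$ is negative. Hence all indices of $\supp\vartheta=C_0$ are real in $\g^C$, and $a_{kj}$ is a negative integer. So the partition satisfies Definition \ref{def-twist}.

\smallskip
\emph{Step 3. Comparison of $\Pi^\tau$ and $\Pi'$.}

Let $C\not\subset K$. By the proof of Lemma \ref{lem-twist}, the base of $\g^C$ induced by $\Pi^\tau$ lies in $\e_CW^C\Pi^C$. It is therefore $W^C$-conjugate to $\Pi'^C$. For $C\subset K$, the algebra $\g^C$ is finite dimensional. Hence $\Delta^\tau_+\cap\Delta'_-$ is finite. If the row $c$ is zero, take $C=\{c\}$; since $W^C$ does not change the coefficient of $\alpha_c$, we get $\alpha_c^\tau\in\Delta'_+$. Lemma \ref{lem-weyl} now applies to $\Pi^\tau$ and $\Pi'$.
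\end{proof}

\begin{theorem}\label{th-gA}
Let $A,A'$ be arbitrary complex square matrices, with diagonal entries normalized to be $0$ or $2$. The Lie algebras $\g(A)$ and $\g(A')$ are isomorphic if and only if $A'$ is equivalent to a twist of $A$. If $a_{ij}=0\Leftrightarrow a_{ji}=0$ for all $i,j$, they are isomorphic if and only if $A'$ is equivalent to $A$.
\end{theorem}

\begin{proof}
The matrices $A$ and $A^\tau$ have the same rank, since they describe the same pairing between the spans of the roots and of the coroots. So Lemma \ref{lem-twist} gives $\g(A)\simeq\g(A^\tau)$.

Conversely, identify $\g(A)$ with $\g(A')$. The principal gradings are proper. They are given by $\ad x$ and $\ad x'$, where $x\in\h=\ker\ad x$ and $x'\in\h'=\ker\ad x'$. By Theorem \ref{th-main} we may assume that they commute. Then $[x,x']$ is central, so it lies in both the kernel and the image of $\ad x$, and it is zero. Thus $x'\in\h$, whence $\h\subset\h'$, and by symmetry $\h=\h'$. Proposition \ref{prop-bases} shows that $A'$ is equivalent to a twist. Under the last hypothesis no arrow joins two different components, so $A^\tau=A$.
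\end{proof}

\begin{example}
The matrices
\[\begin{pmatrix}2&-1&-1&-1\\-1&2&0&0\\0&0&2&0\\0&0&0&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&-1&-1&0\\-1&2&0&-1\\0&0&2&0\\0&0&0&2\end{pmatrix}\]
differ by the twist with $K=\{1,2\}$ and $I^-=\{4\}$, so they define isomorphic Lie algebras. They are not equivalent, since only the first has a row without zeros.
\end{example}

\subsection{Reductive triplets}
Let $\T=(\g_0,B_0,V)$ be a triplet with $\g_0$ reductive and $V$ completely reducible. Assume that it is transitive, that is, $V$ is faithful and has no trivial summand \cite[Proposition 3.4.3]{Rub}. Choose a Cartan subalgebra $\h_0$ of $\g_0$ and a system of simple roots. Let $\beta_1,\dots,\beta_n$ be these simple roots, followed by the lowest weights of the irreducible summands of $V$, counted with multiplicity. Let $A(\T)=((\beta_i,\beta_j))$ be their Gram matrix for the form induced by $B_0$ on $\h_0^*$.

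The $\beta_i$ are non-zero and span $\h_0^*$. So $A(\T)$ has rank $\dim\h_0$ and has no zero row. Let $\bar\g(A)$ denote the quotient of $[\g(A),\g(A)]$ by its center. Sasano proved that $\g_{min}(\T)\simeq\bar\g(A(\T))$ \cite[Theorem 2.1 and Corollary 3.3]{Sa2}. We obtain the converse.

\begin{theorem}\label{th-reductive}
Let $\T,\T'$ be two such triplets. The Lie algebras $\g_{min}(\T)$ and $\g_{min}(\T')$ are isomorphic, with no condition on gradings or forms, if and only if $A(\T')$ is obtained from $A(\T)$ by reordering the indices and multiplying each indecomposable block by a non-zero scalar.
\end{theorem}

\begin{proof}
For the symmetric matrices $A=A(\T)$ and $A'=A(\T')$, the condition says exactly that they are equivalent. So it is sufficient.

Conversely, let $Q$ be the root lattice of $A$. An automorphism of $\bar\g(A)$ which commutes with $T=\Hom(Q,\C^*)$ multiplies $e_i$ and $f_i$ by scalars. These are inverse to each other, because the row $i$ is not zero. So $T$ is its own centralizer, and it is a Cartan torus for $B=0$. By Theorem \ref{th-main} we may identify $\bar\g(A')$ with $\bar\g(A)$ so that the two tori coincide.

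The generators $e'_i,f'_i$ are then root vectors, whose roots $\pm\alpha'_i$ come from a basis of $Q$. They lift uniquely to root vectors of $\g(A)$. For $i\ne j$ we have $[e'_i,f'_j]=0$, since $\alpha'_i-\alpha'_j$ is not a root. The lifts generate all root spaces, hence $[\g(A),\g(A)]$. So the $n$ elements $[e'_i,f'_i]$ span $\h_I$, and they are independent. Thus $\{\alpha'_i\}$ is a base of $\g(A)$ with matrix $A'$. As $A$ is symmetric, its twists are trivial, and Proposition \ref{prop-bases} shows that $A'$ is equivalent to $A$.
\end{proof}

\begin{example}[Lie algebras of polynomial type]
Let $\g_0=\go{gl}_n$, $n\ge2$, and let $V$ be the space of homogeneous polynomials of degree $p\ge1$, as in \cite[Definition 5.1.1]{Rub}. Scale $B_0$ so that the roots of $\g_0$ have square length $2$. The diagram of $A(\T)$ is then a chain of type $A_{n-1}$ followed by one more vertex, with $(\beta_{n-1},\beta_n)=-p$ and $(\beta_n,\beta_n)=\kappa\in\C$. An isomorphism between two such chains is the identity or the reversal. For $n\ge3$ the reversal forces $p=1$ and $\kappa=2$ on both sides. So Theorem \ref{th-reductive} shows that $(n,p,\kappa)$ is a complete invariant of the Lie algebra, except that $(2,p,2p/q)$ and $(2,q,2q/p)$ give isomorphic algebras for positive integers $p,q$. The two realizations of $G_2$ in \cite[Proposition 5.1.3]{Rub} are the case $\{p,q\}=\{1,3\}$.
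\end{example}

\end{document}
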